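\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Quasisymmetric maps on unions of hypersurfaces]{Quasisymmetric maps on unions of algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30L10 (Primary) 28A78, 42B25 (Secondary)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Cd}{\dim_{\mathrm{C}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\KL}{\operatorname{KL}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
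\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract}
Every union of non-singular pieces of real algebraic hypersurfaces in $\R^{n}$ is shown to be minimal for conformal dimension: no quasisymmetric map can lower its Hausdorff dimension. The degrees are arbitrary, and no regularity, transversality or measurability is assumed of the collection. More generally, the union of a $\sigma$-dimensional collection of $d$-surfaces from a real-analytic family has conformal dimension at least $d+\min\{\sigma,1\}$.

In particular, a planar set containing a circle of every radius has conformal dimension $2$. This strengthens a theorem of Wolff, in a setting where the maximal function estimates used to bound the conformal dimension of Kakeya sets are false. Unions of $C^{\infty}$ curves need not be minimal.
\end{abstract}

\maketitle

\section{Introduction}

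Let $\eta$ be an increasing homeomorphism of $[0,\infty)$. A homeomorphism $g$ from a set $E\subset\R^{n}$ onto a metric space $(X,d_{X})$ is \emph{$\eta$-quasisymmetric} if
\[ \frac{d_{X}(g(x),g(y))}{d_{X}(g(x),g(z))}\leq\eta\left(\frac{|x-y|}{|x-z|}\right),\qquad x,y,z\in E,\ x\neq z. \]
The \emph{conformal dimension} $\Cd E$ is the infimum of $\Hd X$ over all such $\eta$, $g$ and $X$. It can only grow when $E$ is enlarged. The set $E$ is \emph{minimal} if $\Cd E=\Hd E$.

One expects a set made of curves to be minimal, and this is known when the curves are evenly spread. Tyson \cite{Ty} proved it for compact Ahlfors $s$-regular spaces carrying a curve family of positive $s$-modulus, and Bishop and Tyson \cite{BT} for products $Z\times[0,1]$; see also \cite{Ha,BHW}. Heavily overlapping curves are harder. Their union has no evident natural measure, and even its Hausdorff dimension can be difficult to find. For Kakeya sets, Orponen \cite{Or} showed that positive modulus can be replaced by an estimate for the Kakeya maximal function $M_{\delta}$.

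\begin{thm}[Orponen]\label{orponen}
Let $1<s\leq n$ and $q>0$. If
\begin{equation}\label{maximal}
\|M_{\delta}f\|_{L^{q}}\leq C(\epsilon)\delta^{-(n-s)/s-\epsilon}\|f\|_{L^{s}(\R^{n})}
\end{equation}
for all $\epsilon>0$, then Kakeya sets in $\R^{n}$ have conformal dimension at least $s$.
\end{thm}

Thus Kakeya sets are minimal in $\R^{2}$, by C\'ordoba's estimate \cite{Co}, and in $\R^{3}$, by the recent preprint \cite{OA}.

This route closes as soon as the lines are bent. Consider planar sets containing a circle of every radius. They can have zero area \cite{BR,Ki}, but Wolff \cite{Wo} proved that they have Hausdorff dimension $2$. The associated maximal function assigns to a radius the largest average of $f$ over a $\delta$-annulus with that radius. If $f$ is the indicator of a $\delta\times\sqrt{\delta}$ rectangle, this function is at least a constant times $\sqrt{\delta}$ on $[1,2]$, while $\|f\|_{L^{s}}=\delta^{3/(2s)}$. So the analogue of \eqref{maximal} fails for \emph{every} $s>1$. The danger is easy to describe. A quasisymmetry can concentrate the length of each curve on a subset of tiny dimension, and these subsets might be exactly where the curves are tangent to one another.

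The first main result says that this never happens, in any dimension or degree. A \emph{non-singular algebraic piece} is a non-empty set $W\subset\{z\in\R^{n}:p(z)=0,\ \nabla p(z)\neq0\}$, where $p$ is a real polynomial, such that $W$ lies in the closure of its relative interior. Open and closed circular arcs are examples.

\begin{thm}\label{mainAlg}
Every union of non-singular algebraic pieces in $\R^{n}$, $n\geq2$, is minimal for conformal dimension.
\end{thm}

What matters is that the surfaces depend analytically on finitely many parameters.

\begin{definition}
Let $1\leq d<n$. An \emph{analytic family} is a collection $\{F(\lambda,\cdot):\lambda\in\Lambda\}$ of maps $Q\to\R^{n-d}$, where $Q\subset\R^{d}$ is a closed cube, $\Lambda$ is a closed box in some Euclidean space, and $F$ is real-analytic near $\Lambda\times Q$. The family carries the metric given by the supremum norm. A \emph{patch} of a member $f$ is any subset of the graph of $f$ with non-empty interior relative to the graph.
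\end{definition}

\begin{thm}\label{main}
Let $\calA$ be any non-empty subset of an analytic family. If $E\subset\R^{n}$ contains a patch of every $f\in\calA$, then
\[ \Cd E\geq d+\min\{\Hd\calA,1\}. \]
\end{thm}

\begin{cor}\label{minimal}
Let $E\subset\R^{n}$ be a union of $d$-dimensional patches, taken from countably many analytic families, each in its own orthonormal coordinates. Then $\Cd E\geq\min\{\Hd E,d+1\}$.
\end{cor}

\begin{proof}
Let $\calA_{i}$ consist of the members of the $i$th family which contribute a patch. The map $(f,x)\mapsto(x,f(x))$ is Lipschitz, so $\Hd E\leq d+\sup_{i}\Hd\calA_{i}$. Apply Theorem \ref{main} to each $\calA_{i}$.
\end{proof}

Theorem \ref{mainAlg} follows from the case $d=n-1$. Indeed, suppose that $p_{0}(z_{0})=0$ and $\nabla p_{0}(z_{0})\neq0$. By the implicit function theorem, the zero sets near $z_{0}$ of all polynomials of bounded degree close to $p_{0}$ are graphs from a single analytic family. Countably many such neighbourhoods cover all the pairs $(p_{0},z_{0})$.

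\begin{cor}\label{spheres}
Let $\emptyset\neq S\subset(0,\infty)$. If $E\subset\R^{n}$ contains a non-empty open subset of a sphere of radius $r$ for every $r\in S$, then $\Cd E\geq n-1+\Hd S$. In particular, a planar set containing a circle of every radius has conformal dimension $2$.
\end{cor}

\begin{proof}
Countably many analytic families of spherical caps supply a patch in each of the given subsets. On each family the curvature $1/r$ is Lipschitz with respect to the $C^{2}$ norm, and hence, by Lemma \ref{curves}(a) below, with respect to the supremum norm. So $\sup_{i}\Hd\calA_{i}\geq\Hd S$, and Theorem \ref{main} applies.
\end{proof}

Smoothness alone is not enough for results of this kind.

\begin{proposition}\label{smooth}
For every $s\in(1,2)$, there is a union of $C^{\infty}$ arcs in the plane with Hausdorff dimension $s$ and conformal dimension $1$.
\end{proposition}

For Hausdorff dimension, the planar case of Theorem \ref{main} is known. For circles it is due to Wolff \cite{Wo} and K\"aenm\"aki, Orponen and Venieri \cite{KOV}. Pramanik, Yang and Zahl \cite{PYZ} treated cinematic families, and Zahl \cite{Za} treated families with tangencies of any bounded order. These results are not used here.

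For conformal dimension, one has to control the overlap at points chosen by the quasisymmetry, and not just at Lebesgue typical points. The next theorem does this, and is the core of the paper. Write $\|h\|_{I}:=\diam h(I)$. A family $\calF$ of $C^{1}$ maps $[0,1]\to\R^{m}$ is \emph{$A$-Markov} if
\begin{equation}\label{markov}
|I|\sup_{I}|h'|\leq A\|h\|_{I}
\end{equation}
for all intervals $I\subset[0,1]$ and all differences $h=f-\tilde f$ of members of $\calF$. Polynomials of bounded degree have this property by Markov's inequality. A probability measure on $[0,1)$ is \emph{$\kappa$-balanced} if every dyadic interval gives at least a fraction $\kappa$ of its mass to each of its halves.

\begin{thm}\label{mult}
Given $m,A\geq1$ and $\kappa,\sigma,\epsilon\in(0,1)$, there is $\beta>0$ such that the following holds for every $C_{*}\geq1$ and all $0<\delta<\delta_{0}(m,A,\kappa,\sigma,\epsilon,C_{*})$. Let $\calF$ be a finite $A$-Markov family with $|f'-\tilde f'|\leq1$ for all $f,\tilde f\in\calF$. Let $P$ be a probability measure on $\calF$ with
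\begin{equation}\label{frostman}
P\{\tilde f:\|\tilde f-f\|_{\infty}\leq\rho\}\leq\delta^{-\epsilon}\rho^{\sigma},\qquad f\in\calF,\ \rho\geq\delta.
\end{equation}
Let $\nu_{f}$, $f\in\calF$, be $\kappa$-balanced measures such that, for dyadic intervals $I$,
\begin{equation}\label{local}
\sup_{I}|f-\tilde f|\leq8|I|\quad\Longrightarrow\quad\nu_{f}(I)\leq C_{*}|I|^{-\beta}\nu_{\tilde f}(I).
\end{equation}
Then
\[ \sum_{f\in\calF}P(f)\,\nu_{f}\Big\{t:P\{\tilde f:|\tilde f(t)-f(t)|\leq\delta\}\geq\delta^{\sigma-3\epsilon}\Big\}\leq\delta^{\beta}. \]
\end{thm}

The measures $\nu_{f}$ may vary with the curve and have arbitrarily small dimension, yet the exponent $\sigma$ suffers no loss.

Here is the idea of the proof. Group the curves according to whether they are nearly parallel over an interval. As the interval shrinks to a point $t$, the groups merge. By the chain rule for relative entropy, at all but a bounded number of steps the merging groups have nearly the same local distribution of heights above $t$. Suppose that this also holds above another point $t'$ of the interval, and that two of the groups drift apart between $t$ and $t'$. Then the common distribution is nearly invariant under a translation, so it is locally at least one-dimensional. Large overlap is therefore possible only if $t$ dodges all the points $t'$ where the distributions differ, at a positive proportion of scales. For a balanced measure this is exponentially unlikely.

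The principle that independence and shearing together force invariance is familiar from the high entropy method of Einsiedler and Katok \cite{EK}, and is related to Hochman's inverse theorem \cite{Ho}. A lossless projection theorem with sparse sets of directions, for Ahlfors regular planar sets, was proved by Orponen \cite{Or2}. In passing from Theorem \ref{mult} to Theorem \ref{main}, mass is distributed according to the sizes of images as in \cite{BT,Ha}, and a scale is pigeonholed as in \cite{Or}.

The method has two limits. It does not go beyond dimension $d+1$, so it gives no new bound for Kakeya sets when $n\geq3$. It also leaves open whether a union of \emph{arbitrary} real-analytic arcs in the plane is minimal.

\section{Proof of the multiplicity theorem}

This section proves Theorem \ref{mult}. Balls are closed, and $a\lesssim b$ means $a\leq Cb$, with $C$ depending only on $m,A,\kappa,\sigma,\epsilon$ and $C_{*}$.

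If $h$ is a difference of two members of $\calF$, and $J\subset I$ are intervals, then
\begin{equation}\label{compare}
\|h\|_{J}\leq A\frac{|J|}{|I|}\|h\|_{I}\qquad\text{and}\qquad\|h\|_{I}\leq\left(\frac{|I|}{|J|}\right)^{A}\|h\|_{J}.
\end{equation}
The first inequality is immediate from \eqref{markov}. For the second, the Lipschitz function $\psi(t)=\|h\|_{[t_{0},t]}$ satisfies $\psi'(t)\leq|h'(t)|\leq A\psi(t)/(t-t_{0})$ almost everywhere. Integrate this to extend $J$ to the right, and then argue in the same way on the left.

Next, for $u\geq1$ there is a number $\Theta(u)\geq1$, depending only on $u,A,m$, with the following property. For all $I$ and $r>0$, a subfamily of $\|\cdot\|_{I}$-diameter at most $ur$ contains at most $\Theta(u)$ members at mutual $\|\cdot\|_{I}$-distances greater than $r$. Indeed, subtract a fixed member, subtract the value at the left endpoint, divide by $r$, and rescale $I$ to $[0,1]$. This produces $Au$-Lipschitz maps vanishing at $0$, and these form a compact set.

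\subsection*{Constants}
Write $C_{0}:=\Theta(5)$. The following constants are chosen in the order listed, and none depends on $C_{*}$ or $\delta$.
\begin{itemize}
\item $b\geq2A$ is a power of $2$ with $2C_{0}\leq b^{\epsilon/4}$. Put $a:=1/(100b)$, and $\Theta_{l}:=\Theta(4b^{lA}+4)$ for $l\geq1$.
\item $\tau\in(0,1/2)$ satisfies $\Theta_{1}^{2\tau}\leq b^{\epsilon/4}$.
\item $R\geq8$ satisfies $10^{4}bR^{\sigma-1}\leq a$; this uses $\sigma<1$. Put $K:=2R+5$ and $\zeta:=1/(100Rb^{A})$.
\item $s\geq1$ is an integer with $8Ab^{-s}\leq\zeta$. Put $\omega:=a\tau/\Theta_{s}$ and $\theta:=\zeta\omega/2000$.
\item $\ell\geq1$ is an integer with $32Ab^{-\ell}\leq\theta/2$.
\item $Z$ is a finite $(\theta/32)$-dense subset of $B(0,K+1)\subset\R^{m}$, and $L:=128s|Z|\log(K+2)/(a\theta^{2})$.
\item $p_{0}:=\kappa^{\ell\log_{2}b}$, and $c>0$ is defined by $(1-p_{0}/2)^{\tau/(2\ell)}=b^{-c}$. Finally, $\beta:=\epsilon c/2$.
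\end{itemize}

Until the last step, fix a scale $r=b^{-N}\in[\delta,\delta^{2\epsilon}]$. Note that $N$ is large when $\delta$ is small. For $t\in[0,1)$, let $I_{j}(t)$ be the half-open $b$-adic interval of length $b^{-j}$ containing $t$.

\subsection*{Clusters}
To each $b$-adic interval $I$ one associates a partition $\Pi_{I}$ of $\calF$, whose classes are called \emph{clusters}. For every $I$, choose a maximal set of \emph{$I$-centres} in $\calF$ at mutual $\|\cdot\|_{I}$-distances greater than $r$. For $I=[0,1)$, assign each $f$ to a nearest $I$-centre. If $J$ is a child of $I$, assign each cluster of $\Pi_{I}$, as a whole, to a $J$-centre nearest in $\|\cdot\|_{J}$ to its $I$-centre. In both cases, the functions assigned to the same centre form a cluster.

By \eqref{compare} and induction, every function is within $r+(A/b)2r\leq2r$ of its centre. Consequently:
\begin{enumerate}
\item[(P1)] If $J\subset I$, then $\Pi_{I}$ refines $\Pi_{J}$.
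\item[(P2)] The clusters of $\Pi_{I}$ have $\|\cdot\|_{I}$-diameter at most $4r$.
\item[(P3)] A set of $\|\cdot\|_{I}$-diameter at most $r$ meets at most $C_{0}$ clusters of $\Pi_{I}$. In particular, $\Pi_{I}$ has at most $C_{0}$ clusters if $|I|=r$, since $|f'-\tilde f'|\leq1$.
\item[(P4)] A cluster of $\Pi_{I_{j}(t)}$ contains at most $\Theta_{l}$ clusters of $\Pi_{I_{j-l}(t)}$.
\end{enumerate}
The last property uses the second inequality in \eqref{compare}.

Let $\varphi(z):=(1+|z|)^{-2}$ for $z\in\R^{m}$, so that
\begin{equation}\label{kernel}
\varphi(z+z')\leq(1+|z'|)^{2}\varphi(z)\leq e^{2|z'|}\varphi(z).
\end{equation}
For $C\subset\calF$, define the smoothed height distributions
\[ w_{C}(t,y):=\sum_{f\in C}P(f)\,\varphi\Big(\frac{y-f(t)}{r}\Big),\qquad W_{C}(t,y):=\sum_{f\in C}P(f)\,\varphi\Big(\frac{y-f(t)}{Rr}\Big). \]
One may assume that $P(f)>0$ for all $f\in\calF$. Let $s\leq j\leq N$ and $D\in\Pi_{I_{j}(t)}$. The \emph{atoms} of $D$ are the clusters of $\Pi_{I_{j-s}(t)}$ contained in $D$. They carry the probability distributions
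\[ p^{D}_{t,y}(C):=\frac{w_{C}(t,y)}{w_{D}(t,y)},\qquad y\in\R^{m}. \]

\subsection*{Safe intervals}
Let $I$ be a $b$-adic interval of generation $j\in[s,N]$, let $t\in I$, and let $f\in D\in\Pi_{I}$. Put
\[ V(f,I,t):=\max\big\{|p^{D}_{t,y}(C)-p^{D}_{t,y'}(C)|:C\text{ an atom of }D,\ y,y'\in B(f(t),Kr)\big\}. \]
The interval $I$ is \emph{safe for $f$} if $V(f,I,t)\leq\theta$ for all $t\in I$.

For $\tilde f\in D$, the difference $f-\tilde f$ is $(4Ar/|I|)$-Lipschitz on $I$, by (P2) and \eqref{markov}. By \eqref{kernel}, the function $t\mapsto\log p^{D}_{t,f(t)+u}(C)$ is then $(16A/|I|)$-Lipschitz for every $u\in\R^{m}$. Hence $V(f,I,\cdot)$ is $(32A/|I|)$-Lipschitz. So, whenever $I$ is unsafe for $f$, one can fix a $b$-adic \emph{target} interval $T(f,I)\subset I$ of length $b^{-\ell}|I|$ such that
\begin{equation}\label{target}
V(f,I,t)>\theta/2\qquad\text{for all }t\in T(f,I).
\end{equation}

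The pair $(f,I_{N}(t))$ is called \emph{evasive} if $I_{j}(t)$ is unsafe for $f$ for at least $\tau N/2$ indices $j\in[s,N-\ell]$, but $t\in T(f,I_{j}(t))$ for at most $L$ of these indices. This property depends only on $f$ and $I_{N}(t)$.

\begin{lemma}\label{evasive}
For every $f\in\calF$, one has $\nu_{f}\{t:(f,I_{N}(t))\text{ is evasive}\}\leq2^{L}r^{c}$.
\end{lemma}

\begin{proof}
Let $t$ have law $\nu_{f}$. Let $j_{1}$ be the first $j\in[s,N-\ell]$ for which $I_{j}(t)$ is unsafe, and let $j_{i+1}$ be the first such $j\geq j_{i}+\ell$. The event $\{j_{i}=j\}$ is determined by $I_{j}(t)$. Given this interval, $t$ falls in its target with probability at least $p_{0}$, because $\nu_{f}$ is balanced. The outcome is determined by $I_{j+\ell}(t)$.

Put $N':=\lceil\tau N/(2\ell)\rceil$, and let $S$ count the hits among the first $N'$ targets. Conditioning successively gives
\[ \mathbb{E}\big[2^{-S}\mathbf{1}_{\{j_{N'}\text{ exists}\}}\big]\leq(1-p_{0}/2)^{N'}\leq r^{c}. \]
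For an evasive pair, $j_{N'}$ exists and $S\leq L$.
\end{proof}

\subsection*{Translation invariance}
Fix a point $(t,x)\in[0,1)\times\R^{m}$, abbreviate $I_{j}:=I_{j}(t)$, and put
\[ \calB(t,x):=\{f\in\calF:|f(t)-x|\leq r\}. \]
An atom $C$ of a cluster $D\in\Pi_{I_{j}}$ is \emph{heavy} if $p^{D}_{t,x}(C)\geq\omega$, and \emph{light} otherwise. The cluster $D$ is \emph{spread} if the union of its heavy atoms has $\|\cdot\|_{I_{j-1}}$-diameter greater than $r$.

\begin{lemma}\label{invariance}
Let $s\leq j\leq N$. If $D\in\Pi_{I_{j}}$ is spread, and $I_{j}$ is safe for some $f_{0}\in D\cap\calB(t,x)$, then
\[ w_{D}(t,x)\leq\frac{500}{R}\,W_{D}(t,x). \]
\end{lemma}

\begin{proof}
Choose heavy atoms $C_{1},C_{2}$ and functions $f_{i}\in C_{i}$ with $\|f_{1}-f_{2}\|_{I_{j-1}}>r$. By \eqref{compare} and (P2), $b^{-A}r<\|f_{1}-f_{2}\|_{I_{j}}\leq4r$. So there is $t'\in I_{j}$ for which the displacements $v_{i}:=f_{i}(t')-f_{i}(t)$, $i=0,1,2$, and the vector $v:=v_{1}-v_{2}$ satisfy
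\[ b^{-A}r/2\leq|v|\leq4r. \]
The atoms have $\|\cdot\|_{I_{j}}$-diameter at most $4Ab^{-s}r$. Hence, by \eqref{kernel} and the choice of $s$,
\begin{equation}\label{shift}
|\log w_{C_{i}}(t',y+v_{i})-\log w_{C_{i}}(t,y)|\leq\zeta,\qquad y\in\R^{m},\ i=1,2.
\end{equation}

Between $t$ and $t'$, each $f\in D$ is displaced by $v_{0}$, up to an error of at most $4r$. So \eqref{kernel} gives $p^{D}_{t',x+v_{0}}(C_{i})\geq25^{-2}p^{D}_{t,x}(C_{i})\geq\omega/625$. Now $I_{j}$ is safe for $f_{0}$, and $625\theta/\omega\leq\zeta/3$. It follows that $y\mapsto\log p^{D}_{t,y}(C_{i})$ is within $\zeta$ of a constant on $B(f_{0}(t),Kr)$. The same is true of $y\mapsto\log p^{D}_{t',y}(C_{i})$ on $B(f_{0}(t'),Kr)$.

Suppose that $y$ and $y+v$ lie in $B(x,2Rr)$. Then both lie in $B(f_{0}(t),Kr)$, and $y+v_{1}\in B(f_{0}(t'),Kr)$. Writing ``const'' for numbers independent of $y$, one obtains
\begin{align*}
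\log w_{D}(t,y)-\log w_{C_{1}}(t,y)&=\text{const}\pm\zeta,\\
\log w_{C_{1}}(t',y+v_{1})-\log w_{C_{2}}(t',y+v_{1})&=\text{const}\pm2\zeta,\\
\log w_{C_{2}}(t,y+v)-\log w_{D}(t,y+v)&=\text{const}\pm\zeta.
\end{align*}
Add these, and use \eqref{shift} twice, noting that $y+v_{1}=(y+v)+v_{2}$. This gives a constant $\lambda$ such that
\[ |\log w_{D}(t,y+v)-\log w_{D}(t,y)-\lambda|\leq6\zeta\qquad\text{whenever }y,y+v\in B(x,2Rr). \]
Replacing $v$ by $-v$ if necessary, assume that $\lambda\geq0$. Let $q:=\lceil Rr/|v|\rceil$. Then $q\leq3Rb^{A}$ and $q|v|\leq2Rr$, so
\begin{equation}\label{progression}
w_{D}(t,x+iv)\geq e^{-6\zeta q}\,w_{D}(t,x)\geq w_{D}(t,x)/2,\qquad0\leq i\leq q.
\end{equation}

On the other hand, for all $z\in\R^{m}$,
\begin{equation}\label{kernelSum}
\sum_{i=0}^{q}\varphi\Big(\frac{z+iv}{r}\Big)\leq\frac{250r}{|v|}\,\varphi\Big(\frac{z}{Rr}\Big).
\end{equation}
Indeed, the left side is always at most $2+2r/|v|\leq10r/|v|$, which suffices if $|z|\leq4Rr$. If $|z|>4Rr$, each term is at most $4r^{2}/|z|^{2}\leq16R^{-2}\varphi(z/(Rr))$, and there are at most $2Rr/|v|$ terms.

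Apply \eqref{kernelSum} with $z=x-f(t)$, and sum over $f\in D$ with the weights $P(f)$. Together with \eqref{progression}, this gives $Rw_{D}(t,x)/2\leq250W_{D}(t,x)$.
\end{proof}

\subsection*{Critical points}
Write $\mass(\rho):=P\{f:|f(t)-x|\leq\rho\}$. The point $(t,x)$ is \emph{critical at scale $r$} if
\begin{equation}\label{critical}
\mass(r)\geq\delta^{-2\epsilon}r^{\sigma}\qquad\text{and}\qquad\mass(\rho)\leq b(\rho/r)^{\sigma}\mass(r)\quad\text{for all }\rho\geq r.
\end{equation}

\begin{lemma}\label{criticalLemma}
If $\delta$ is small enough and $(t,x)$ is critical at scale $r$, then
\[ P\{f\in\calB(t,x):(f,I_{N}(t))\text{ is evasive}\}\geq\frac{a}{4}\,P(\calB(t,x)). \]
\end{lemma}

\begin{proof}
Write $\calB:=\calB(t,x)$. For $\rho\geq r$, a decomposition into dyadic annuli gives
\begin{equation}\label{annuli}
\sum_{f}P(f)\,\varphi\Big(\frac{x-f(t)}{\rho}\Big)\leq\mass(\rho)+\sum_{i\geq0}4^{-i}\mass(2^{i+1}\rho)\leq5b\Big(\frac{\rho}{r}\Big)^{\sigma}\mass(r).
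\end{equation}
Also, $w_{\calF}(t,x)\geq w_{\calB}(t,x)\geq\mass(r)/4$. Define probability measures on $\calF$ by $\pi_{y}(C):=w_{C}(t,y)/w_{\calF}(t,y)$, and put $\pi:=\pi_{x}$. Then $\pi(\calB)\geq1/(20b)=5a$.

Let $D_{j}(f)$ be the cluster of $\Pi_{I_{j}}$ containing $f$, and call the integers $j\in[s,N]$ \emph{steps}. Four sets of functions will be discarded, each of $\pi$-measure at most $a$.

\smallskip
\emph{(i) The functions $f\in\calB$ with $V(f,I_{j},t)>\theta/2$ at more than $L$ steps.}
Let $|y-x|\leq(K+1)r$. By \eqref{kernel}, $\pi\leq(K+2)^{4}\pi_{y}$, so the relative entropy $\KL(\pi\,\|\,\pi_{y})$ is at most $4\log(K+2)$. Apply the chain rule for relative entropy to the nested partitions $\Pi_{I_{j}}$, separately for each residue class of $j$ modulo $s$. This yields
\begin{equation}\label{chain}
\sum_{j=s}^{N}\sum_{D\in\Pi_{I_{j}}}\pi(D)\,\KL\big(p^{D}_{t,x}\,\|\,p^{D}_{t,y}\big)\leq4s\log(K+2).
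\end{equation}
Suppose that $f\in\calB$ and $V(f,I_{j},t)>\theta/2$, and let $D=D_{j}(f)$. Then $|p^{D}_{t,y}(C)-p^{D}_{t,x}(C)|>\theta/4$ for some atom $C$ and some $y\in B(x,(K+1)r)$. The function $y\mapsto p^{D}_{t,y}(C)$ is $(4/r)$-Lipschitz by \eqref{kernel}, so the difference exceeds $\theta/8$ for some $y\in x+rZ$. For this $y$, Pinsker's inequality gives $\KL(p^{D}_{t,x}\,\|\,p^{D}_{t,y})\geq\theta^{2}/32$. Summing \eqref{chain} over $y\in x+rZ$ shows that the number of such steps has $\pi$-integral at most $aL$ over $\calB$. The bound follows.

\smallskip
\emph{(ii) The functions $f$ which lie in a light atom of $D_{j}(f)$ at more than $\tau N$ steps.}
By (P4), the light atoms at any one step have total $\pi$-measure at most $\Theta_{s}\omega=a\tau$. So the expected number of such steps is at most $a\tau N$.

\smallskip
\emph{(iii) The functions $f\in\calB$ such that, at some step, $D_{j}(f)$ is spread and $I_{j}$ is safe for $f$.}
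These functions are covered by clusters to which Lemma \ref{invariance} applies. By (P1), the maximal such clusters are disjoint. By \eqref{annuli}, their total $\pi$-measure is at most
\[ \frac{500}{R}\cdot\frac{W_{\calF}(t,x)}{w_{\calF}(t,x)}\leq10^{4}bR^{\sigma-1}\leq a. \]

\smallskip
Call a step $j$ \emph{active} for $f$ if $D_{j}(f)$ is spread, or if $f$ lies in a light atom of $D_{j}(f)$.

\emph{(iv) The functions with at most $2\tau N$ active steps.}
One counts the possible chains $D_{N}(f)\supset\dots\supset D_{0}(f)$. There are at most $2^{N}$ choices for the set of active steps, and at most $C_{0}$ for $D_{N}(f)$. At an inactive step, $D_{j-1}(f)$ meets the union of the heavy atoms of $D_{j}(f)$, which leaves at most $C_{0}$ choices by (P3). At an active step, and for $j<s$, there are at most $\Theta_{1}$ choices. So the number of chains is at most
\[ C_{0}(2C_{0})^{N}\Theta_{1}^{2\tau N+s}\lesssim b^{\epsilon N/2}\leq\delta^{-\epsilon/2}. \]
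Now let $D\in\Pi_{I_{0}}$ and $\rho\geq r$. By (P2), the set $\{f\in D:|f(t)-x|\leq\rho\}$ has diameter at most $6\rho$ in the supremum norm. By \eqref{frostman}, its $P$-measure is at most $6\delta^{-\epsilon}\rho^{\sigma}$. Summing over annuli as in \eqref{annuli} gives $w_{D}(t,x)\leq30\delta^{-\epsilon}r^{\sigma}$, and hence $\pi(D)\leq120\delta^{\epsilon}$ by \eqref{critical}. So the set (iv) has $\pi$-measure $\lesssim\delta^{\epsilon/2}$, which is at most $a$ for small $\delta$.

\smallskip
What remains of $\calB$ has $\pi$-measure at least $a$, and therefore $P$-measure at least $aw_{\calF}(t,x)\geq a\mass(r)/4$. Let $f$ be a remaining function. By (ii) and (iv), $D_{j}(f)$ is spread at more than $\tau N$ steps. By (iii), $I_{j}$ is unsafe for $f$ at each of them, and at least $\tau N-\ell\geq\tau N/2$ of them lie in $[s,N-\ell]$. By (i) and \eqref{target}, $t$ lies in at most $L$ of the targets $T(f,I_{j})$. So $(f,I_{N})$ is evasive.
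\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Fix a $b$-adic interval $I$ of length $r$, with left endpoint $t_{I}$. Recall that a difference of two members of $\calF$ varies by at most $r$ on $I$. Let $\calC_{I}$ be the set of those $f$ for which $(t,f(t))$ is critical at scale $r$ for some $t\in I$. Choose a maximal set $\{f_{i}\}\subset\calC_{I}$ whose values at $t_{I}$ have mutual distances greater than $5r$. Let $(t_{i},f_{i}(t_{i}))$ be corresponding critical points, and put $\calB_{i}:=\calB(t_{i},f_{i}(t_{i}))$.

The members of $\calB_{i}$ are within $2r$ of $f_{i}$ at $t_{I}$, so the sets $\calB_{i}$ are disjoint. The sets $\calB_{i}':=\{f:|f(t_{I})-f_{i}(t_{I})|\leq5r\}$ cover $\calC_{I}$, and $P(\calB_{i}')\leq6bP(\calB_{i})$ by \eqref{critical}. If $f\in\calB_{i}'$ and $\tilde f\in\calB_{i}$, then $|f-\tilde f|\leq8r$ on $I$. Hence \eqref{local} and Lemma \ref{criticalLemma} give
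\[ \sum_{f\in\calC_{I}}P(f)\nu_{f}(I)\lesssim r^{-\beta}\sum_{i}P(\calB_{i})\min_{\tilde f\in\calB_{i}}\nu_{\tilde f}(I)\lesssim r^{-\beta}\sum_{f:\,(f,I)\text{ evasive}}P(f)\nu_{f}(I). \]
Summing over $I$ and using Lemma \ref{evasive},
\begin{equation}\label{oneScale}
\sum_{f}P(f)\,\nu_{f}\{t:(t,f(t))\text{ is critical at scale }r\}\lesssim r^{c-\beta}\leq r^{c/2}.
\end{equation}

Finally, let $(t,x)$ be any point with $\mass(\delta)\geq\delta^{\sigma-3\epsilon}$. Choose $r\geq\delta$, among the integer powers of $b$, so that $\mass(r)/r^{\sigma}$ is maximal. The maximum is at least $\delta^{-3\epsilon}/b\geq\delta^{-2\epsilon}$, so \eqref{critical} holds. Moreover $r\leq\delta^{2\epsilon}$, because $\mass(r)\leq1$. Summing \eqref{oneScale} over these scales bounds the quantity in the theorem by a constant times $\delta^{\epsilon c}=\delta^{2\beta}$. This is at most $\delta^{\beta}$ for small $\delta$.
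\end{proof}

\section{Proof of the main theorem}

Fix an analytic family, given by $F$, $\Lambda$ and $Q$. Implicit constants may now depend on the family. The first task is to fill part of each surface with curves to which Theorem \ref{mult} applies. This rests on a standard consequence of the Noetherian property.

\begin{lemma}\label{jets}
There is $k\geq1$ such that all differences $h=F(\lambda,\cdot)-F(\lambda',\cdot)$ satisfy
\[ \|h\|_{C^{k+1}(Q)}\lesssim\max_{|\alpha|\leq k}|\partial^{\alpha}h(x)|,\qquad x\in Q. \]
\end{lemma}

\begin{proof}
View $h$ as an analytic function of $(\lambda,\lambda',x)$, and fix a point of $\Lambda\times\Lambda\times Q$. The ring of analytic germs at this point is Noetherian. So, for some $k_{0}$, the components of the $x$-derivatives of $h$ of order $k_{0}+1$ are, on a neighbourhood of the point, linear combinations with analytic coefficients of those of order at most $k_{0}$. By differentiation, the same holds for every higher order, on the same neighbourhood.

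By compactness, there is $k$ such that the jet $J(x):=(\partial^{\alpha}h(x))_{|\alpha|\leq k}$ satisfies $|DJ|\lesssim|J|$ on $Q$, uniformly in $\lambda,\lambda'$. Gr\"onwall's inequality along segments shows that all the values of $|J|$ on $Q$ are comparable. The lemma follows.
\end{proof}

With this $k$, put $\Gamma(t):=(t,t^{k+1},\dots,t^{(k+1)^{d-1}})\in\R^{d}$.

\begin{lemma}\label{curves}
Let $Q'\subset Q$ be a cube. There are $\xi>0$ and a closed $(d-1)$-cube $Y$ orthogonal to the first coordinate axis (a point, if $d=1$), such that $Y+\xi\Gamma([0,1])\subset Q'$, and the functions $f_{y}(t):=f(y+\xi\Gamma(t))$ have the following properties, uniformly in $y\in Y$.
\begin{enumerate}
\item[(a)] $\|f-\tilde f\|_{C^{k+1}(Q)}\lesssim\|f_{y}-\tilde f_{y}\|_{\infty}$ for all members $f,\tilde f$ of the family.
\item[(b)] As $f$ ranges over the family, the functions $f_{y}$ form an $A$-Markov family, for some $A\geq1$.
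\end{enumerate}
\end{lemma}

\begin{proof}
Take $Y$ in the interior of $Q'$. Let $h=f-\tilde f$ and $M:=\|h\|_{C^{k+1}(Q)}$. By Taylor's theorem, $h(y+\xi u)=T(u)+O(\xi^{k+1}M)$ for $u\in[0,1]^{d}$, where $T$ is a polynomial of degree at most $k$. By Lemma \ref{jets}, $T$ has a coefficient of size $\gtrsim\xi^{k}M$. The substitution $u=\Gamma(t)$ sends distinct monomials of degree at most $k$ to distinct powers of $t$. Therefore $\|T\circ\Gamma\|_{\infty}\gtrsim\xi^{k}M$. Fixing $\xi$ small enough gives (a).

For (b), apply Lemma \ref{jets} to the one-variable analytic family $t\mapsto\partial_{t}[F(\lambda,y+\xi\Gamma(t))]$, with parameters $(\lambda,y)$. Let $l$ be the resulting order. Now let $h=f_{y}-\tilde f_{y}$, $M:=\|h'\|_{C^{l+1}([0,1])}$ and $I=[t,t+\rho]$. For $u\in[0,1]$,
\[ h(t+\rho u)-h(t)=T(u)+e(u),\qquad\|e\|_{C^{1}([0,1])}\lesssim\rho^{l+2}M, \]
where $T$ is a polynomial of degree at most $l+1$ with $T(0)=0$ and $\|T\|_{\infty}\gtrsim\rho^{l+1}M$. If $\rho$ is at most a small constant $\rho_{0}$, the error is negligible, and
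\[ \rho\sup_{I}|h'|\lesssim\|T\|_{\infty}\lesssim\|h\|_{I}. \]
For a longer interval $I$, apply this to a subinterval of length $\rho_{0}$ containing a point where $|h'|$ attains its maximum over $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $E$ contains a topological $d$-cube, and Hausdorff dimension is at least topological dimension. So $\Cd E\geq d$. It remains to fix $0<\sigma<\min\{\Hd\calA,1\}$ and an $\eta$-quasisymmetric homeomorphism $g\colon E\to X$, and to prove that $\Hd X\geq d+\sigma$.

Every patch contains the graph over a cube with rational vertices. After passing to a subset of $\calA$, still of dimension greater than $\sigma$, one may assume that this is the same cube $Q'$ for all $f\in\calA$. One may also assume that $E$ is the union of these graphs over $Q'$. Then $E$ is bounded, and so is $X$, by \cite[Proposition 10.8]{He}. Apply Lemma \ref{curves}, and consider the curves
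\[ \gamma_{f,y}(t):=(y+\xi\Gamma(t),f_{y}(t))\in E,\qquad f\in\calA,\ y\in Y,\ t\in[0,1]. \]
They are $H$-bi-Lipschitz with a common constant $H$. By Lemmas \ref{jets} and \ref{curves}(a), the $k$-jet at a fixed point is a bi-Lipschitz map from $\calA$ onto a bounded subset of a Euclidean space.

\smallskip
\emph{The measures.} For $\gamma=\gamma_{f,y}$ and a dyadic interval $I=[u,u')$, write
\[ \Delta_{\gamma}(I):=d_{X}(g(\gamma(u)),g(\gamma(u'))). \]
Define a probability measure $\nu_{f,y}$ on $[0,1)$ by dividing the mass of each dyadic interval between its halves $I',I''$ in the ratio $\Delta_{\gamma}(I'):\Delta_{\gamma}(I'')$. This ratio and its inverse are at most $\eta(H^{2})$. So $\nu_{f,y}$ is $\kappa$-balanced with $\kappa:=1/(1+\eta(H^{2}))$. The triangle inequality gives $\Delta_{\gamma}(I)\leq\Delta_{\gamma}(I')+\Delta_{\gamma}(I'')$, and then by induction
\begin{equation}\label{chord}
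\nu_{f,y}(I)\leq\frac{\Delta_{\gamma}(I)}{\Delta_{\gamma}([0,1))}\lesssim\Delta_{\gamma}(I).
\end{equation}
The last step uses $\diam X\leq2\eta(H\diam E)\Delta_{\gamma}([0,1))$. From here on, implicit constants may depend on $g$ and on all the other fixed data.

Fix $1\leq p<d+\sigma$, and choose $\epsilon\in(0,1)$ so small that
\[ \epsilon':=d-1+\sigma-3\epsilon-(1+\epsilon)(p-1)>0. \]
Let $\beta$ be given by Theorem \ref{mult} for $m=n-d$ and the present $A,\kappa,\sigma,\epsilon$. Choose $\epsilon_{1}\in(0,1)$ so small that $\eta_{1}:=2\eta(4H\epsilon_{1})$ satisfies $1+\eta_{1}\leq2^{\beta}(1-\eta_{1})$. Replace $\calA$ by a subset of small diameter, keeping the Hausdorff content $\calH^{\sigma}_{\infty}(\calA)$ positive. By Lemma \ref{curves}(a), one may then assume that $|f_{y}'-\tilde f_{y}'|\leq\epsilon_{1}$ for all $f,\tilde f\in\calA$ and $y\in Y$.

Condition \eqref{local} now holds for each fixed $y$. To see this, write $\gamma=\gamma_{f,y}$ and $\tilde\gamma=\gamma_{\tilde f,y}$, and suppose that $|\gamma-\tilde\gamma|\leq8|I|$ on $I$. Let $J\supset I$ be dyadic with $|J|\geq8|I|/\epsilon_{1}$. Then $|\gamma-\tilde\gamma|\leq2\epsilon_{1}|J|$ on the closure of $J$. If $u$ is an endpoint of a half $J'$ of $J$, quasisymmetry gives
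\[ d_{X}(g(\gamma(u)),g(\tilde\gamma(u)))\leq\eta(4H\epsilon_{1})\Delta_{\gamma}(J'). \]
Thus $\Delta_{\tilde\gamma}(J')/\Delta_{\gamma}(J')\in[1-\eta_{1},1+\eta_{1}]$. So the fractions of the mass of $J$ which the two measures give to $J'$ agree up to a factor $2^{\beta}$. At each of the boundedly many remaining ancestors of $I$, the fractions agree up to a factor $1/\kappa$. Multiplying gives \eqref{local}, with $C_{*}$ depending only on $\kappa$ and $\epsilon_{1}$.

\smallskip
\emph{Choice of scale.} Suppose, for a contradiction, that $\Hd X<p$. Let $N_{0}$ be large. The map $g^{-1}$ is quasisymmetric between bounded spaces, hence uniformly continuous. So $E$ has a countable cover by non-empty relatively open sets $U_{i}$ such that
\[ 0<\diam U_{i}\leq2^{-N_{0}}\qquad\text{and}\qquad\sum_{i}d_{i}^{p}\leq1,\quad\text{where }d_{i}:=\diam g(U_{i}). \]
Let $S_{N}:=\{i:2^{-N-1}<\diam U_{i}\leq2^{-N}\}$. For $i\in S_{N}$, pick $z_{i}\in U_{i}$, and put $B_{i}:=B(z_{i},2^{-N})\supset U_{i}$. Some point of $U_{i}$ is at distance at least $2^{-N-2}$ from $z_{i}$. By quasisymmetry, $d_{X}(g(z),g(z_{i}))\lesssim d_{i}$ for all $z\in E$ with $|z-z_{i}|\leq(H+1)2^{-N}$. Hence, by \eqref{chord}, for dyadic intervals $I$,
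\begin{equation}\label{ball}
|I|=2^{-N}\ \text{ and }\ \gamma_{f,y}(I)\cap B_{i}\neq\emptyset\quad\Longrightarrow\quad\nu_{f,y}(I)\lesssim d_{i}.
\end{equation}

Given $f\in\calA$, choose $y$ uniformly in $Y$, and then $t$ with law $\nu_{f,y}$. This makes sense, since the numbers $\nu_{f,y}(I)$ are continuous in $y$. The random point $\gamma_{f,y}(t)$ lies in $E$. So, for some $N\geq N_{0}$, it lies in $\bigcup_{i\in S_{N}}B_{i}$ with probability at least $N^{-2}$. Let $\calA_{N}$ be the set of $f$ for which this holds with a given $N$. If $N_{0}$ is large, the subadditivity of $\calH^{\sigma}_{\infty}$ yields an $N\geq N_{0}$ with $\calH^{\sigma}_{\infty}(\calA_{N})\geq N^{-2}$. Fix this $N$, and put
\[ \delta:=2(1+H^{2})2^{-N}. \]

Apply Frostman's lemma \cite[Theorem 8.8]{Ma} to the compact closure of $\calA_{N}$. Normalise the resulting measure, and push it to a finite subset of $\calA_{N}$, moving each point by at most $\delta$. This gives a finitely supported probability measure $P$ on $\calA_{N}$ such that balls of radius $\rho\geq\delta$ have measure $\lesssim N^{2}\rho^{\sigma}$. By Lemma \ref{curves}(a), the image of $P$ under the injective map $f\mapsto f_{y}$ satisfies \eqref{frostman} for every $y\in Y$, provided that $N_{0}$ is large.

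\smallskip
\emph{Counting.} Choose $f$ with law $P$, and then $y$ and $t$ as above. Call the triple $(f,y,t)$ \emph{good} if
\[ P\{\tilde f:|\tilde f_{y}(t)-f_{y}(t)|\leq\delta\}\leq\delta^{\sigma-3\epsilon}\qquad\text{and}\qquad\nu_{f,y}(I)\geq\delta^{1+\epsilon}, \]
where $I$ is the dyadic interval of length $2^{-N}$ containing $t$. The first condition fails with probability at most $\delta^{\beta}$, by Theorem \ref{mult} applied for each $y$. The second fails with probability at most $2^{N}\delta^{1+\epsilon}\lesssim\delta^{\epsilon}$. Therefore, for large $N_{0}$,
\begin{equation}\label{lower}
\frac{1}{2N^{2}}\leq\sum_{i\in S_{N}}\mathbb{P}\{(f,y,t)\text{ is good and }\gamma_{f,y}(t)\in B_{i}\}.
\end{equation}

Consider a non-zero term of this sum. By \eqref{ball} and goodness, $d_{i}\gtrsim\delta^{1+\epsilon}$. The map $(y,t)\mapsto y+\xi\Gamma(t)$ is bi-Lipschitz, so the values of $y$ which contribute form a set of measure $\lesssim\delta^{d-1}$. Fix such a $y$, and a good triple $(f,y,t)$ with $\gamma_{f,y}(t)\in B_{i}$.

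If $\gamma_{\tilde f,y}(t')\in B_{i}$, then a comparison of first coordinates gives $|t-t'|\leq2\cdot2^{-N}/\xi$. One may assume that $H$ was chosen to be at least $1/\xi$, and then $|\tilde f_{y}(t)-f_{y}(t)|\leq\delta$. So the functions $\tilde f$ whose curve $\gamma_{\tilde f,y}$ meets $B_{i}$ have $P$-measure at most $\delta^{\sigma-3\epsilon}$. For each of them, the times spent in $B_{i}$ lie in boundedly many dyadic intervals of length $2^{-N}$, and so have $\nu_{\tilde f,y}$-measure $\lesssim d_{i}$ by \eqref{ball}. The term is thus at most a constant times
\[ \delta^{d-1+\sigma-3\epsilon}d_{i}\lesssim\delta^{d-1+\sigma-3\epsilon}\,d_{i}\Big(\frac{d_{i}}{\delta^{1+\epsilon}}\Big)^{p-1}=\delta^{\epsilon'}d_{i}^{p}. \]
Now \eqref{lower} gives $N^{-2}\lesssim2^{-\epsilon'N}$, which is false when $N_{0}$ is large. Hence $\Hd X\geq p$, and letting $p\to d+\sigma$ completes the proof.
\end{proof}

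It remains to give the smooth example.

\begin{proof}[Proof of Proposition \ref{smooth}]
For $0<u<2$, place four squares of side $4^{-1/u}$ concentrically in the four quadrants of $[0,1]^{2}$, and iterate. This gives a self-similar Cantor set $Z_{u}$ of dimension $u$. The construction of Gehring and V\"ais\"al\"a \cite{GV} repeats one piecewise affine map inside every square of every generation. It gives a quasiconformal, hence quasisymmetric, map $g\colon\R^{2}\to\R^{2}$ which takes $Z_{s}$ onto $Z_{1}$ and is locally Lipschitz outside $Z_{s}$.

Fix a $C^{\infty}$ function $\chi$ on $[0,1]$ which equals $0$ near $0$ and $1$ near $1$. Given $(x,y)\in Z_{s}$, choose rational numbers $x_{j},y_{j}$, $j\geq1$, with
\[ 2^{-j}\leq x_{j}-x\leq\tfrac{11}{10}2^{-j}\qquad\text{and}\qquad|y_{j}-y|\leq2^{-j^{2}}. \]
Define $f(x):=y$ and
\[ f(t):=y_{j+1}+(y_{j}-y_{j+1})\,\chi\Big(\frac{t-x_{j+1}}{x_{j}-x_{j+1}}\Big),\qquad t\in[x_{j+1},x_{j}]. \]
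For each $l\geq1$, the $l$th derivative is $O(2^{lj-j^{2}})$ on the $j$th interval, so $f\in C^{\infty}([x,x_{1}])$.

Let $E$ be the union of these graphs over all $(x,y)\in Z_{s}$. Only countably many different pieces occur, so $E$ is the union of $Z_{s}$ and countably many smooth arcs. Hence $\Hd E=s$ and $\Hd g(E)=1$. Since $E$ contains an arc, $\Cd E=1$.
\end{proof}

\end{document}
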